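\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Higgs}{\calM_{\mathrm{Higgs}}}
\newcommand{\Hod}{\calM_{\mathrm{Hod}}}
\newcommand{\MDH}{\calM_{\mathrm{DH}}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\longto}{\longrightarrow}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Torelli for the Deligne--Hitchin moduli space]{A short proof of
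the Torelli theorem\\for the Deligne--Hitchin moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, G\'omez and Hoffmann proved that a compact Riemann surface of
genus at least three is determined, up to complex conjugation, by any
component of its Deligne--Hitchin moduli space for any nontrivial
connected semisimple group. We give a short proof that uses no other
Torelli theorem. The Riemann surface is recovered, by projective
duality, from the tangent cone of the Hitchin discriminant.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g \geq 3$, a
nontrivial connected complex semisimple group $G$, and a topological
type $d \in \pi_1(G)$. Write $\Xbar$ for $X$ with the opposite complex
structure. The \emph{Deligne--Hitchin moduli space} $\MDH^d(X,G)$ is a
complex analytic space over $\CC\PP^1$. Two of its fibers are the moduli
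spaces of Higgs bundles $\Higgs^d(X,G)$ and $\Higgs^{-d}(\Xbar,G)$, and
all the others are affine varieties.

Biswas, G\'omez and Hoffmann \cite{BGH} showed that the unordered pair
$\{X,\Xbar\}$ can be recovered from $\MDH^d(X,G)$. We give a new proof of
this result, which is Theorem \ref{thm:MDH} below. Their Torelli theorems
for Higgs bundles and for $\lambda$--connections are obtained on the way,
as Theorems \ref{thm:higgs} and \ref{thm:hodge}.

The compact subvarieties of dimension at least two in $\MDH^d(X,G)$ sweep
out exactly the two Higgs fibers. So the task is to recover $X$ from
$\Higgs^d(X,G)$. This space determines its Hitchin map, and hence the
divisor $D$ of critical values in the Hitchin base $B$. The main step is
Proposition \ref{prop:cone}: every irreducible component $C$ of the
tangent cone of $D$ at the origin satisfies
\begin{equation*}
  \PP(C)^{\vee} \,\cong\, X,
\end{equation*}
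where $\vee$ denotes the dual variety. A biholomorphic map is not known
in advance to respect the origin of $B$ or the $\CC^*$--action. An
elementary lemma shows that it nevertheless preserves this tangent cone
up to linear isomorphism.

The proof in \cite{BGH}, like the earlier one for $\SL(r,\CC)$ in
\cite{BGHL}, locates the moduli space of principal bundles inside
$\MDH^d(X,G)$. It needs a dimension bound for $\CC^*$--fixed loci, the
absence of vector fields and $1$--forms on the moduli space of bundles,
and the nontriviality of the torsor of connections. It then appeals to
the Torelli theorem for principal bundles \cite{BH}. None of these is
used here. We use projective biduality and the standard facts on
invariant polynomials and the Hitchin map listed in Section
\ref{sec:moduli}.

Several of our ideas have precedents. The Hitchin discriminant was applied
to Torelli problems by Kouvidakis and Pantev \cite{KP}. The closest
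works are those of Biswas, G\'omez and Mu\~noz \cite{BGM} for $\SL(r,\CC)$
and of Fringuelli \cite{Fr} for almost simple $G$. They find the dual
variety of $X$ by intersecting the discriminant with the top summand of
$B$. That summand is preserved in their setting, because their
isomorphisms are $\CC^*$--equivariant from the start. For almost simple
$G$, the two propositions of Section \ref{sec:critical} are weak versions
of results in \cite{Fr}; we prove them directly, without spectral or
cameral curves. The Hitchin map is recovered from global functions in
\cite{BG}, where the origin is then found by a Kodaira--Spencer
computation. Gurjar and Logares \cite{GL} treat algebraic isomorphisms of
moduli spaces of framed Higgs bundles through the birational geometry of
the critical values. The effect of automorphisms on the fibers over
$\CC\PP^1$ is studied in \cite[\S 5]{BHR}.

\section{The moduli spaces and the Hitchin map} \label{sec:moduli}

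\subsection{Invariant polynomials}
Let $\fg$ be the Lie algebra of $G$, and let $r$ be its rank. The
invariant polynomials on $\fg$ are freely generated by homogeneous
elements $p_1,\ldots,p_r$ of degrees $e_i \geq 2$. An element $y \in \fg$
is \emph{regular} if $\dim \ker \ad(y) = r$. We use the following results
of Kostant \cite{Ko1,Ko2}; see in particular \cite[Theorem 9]{Ko2} and
\cite[\S 9]{Ko1}.
\begin{itemize}
\item[(K1)] The common zeros of the $p_i$ are the nilpotent elements. At
  a regular element, the differentials $dp_i$ are linearly independent.
\item[(K2)] An inner automorphism of $\fg$ which fixes a regular
  nilpotent element is unipotent.
\item[(K3)] Let $\fg$ be simple, and let $c = e_r$ be the largest degree.
  Then $e_i < c$ for $i < r$, and the highest root has height $c-1$. If
  $p_i(y) = 0$ for all $i<r$ and $p_r(y) \neq 0$, then $y$ is regular.
\end{itemize}
In general, let $\fg = \fg_1 \oplus \cdots \oplus \fg_k$ be the
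decomposition into simple ideals. We choose the $p_i$ by putting together
generators for the individual $\fg_j$. The generator of largest degree
for $\fg_j$ is denoted by $q_j$, and its degree by $c_j$.

\subsection{Higgs bundles}
A Higgs $G$--bundle $(E,\theta)$ consists of a holomorphic principal
$G$--bundle $E$ on $X$ and $\theta \in \rmH^0(X,\ad(E) \otimes K_X)$. The
semistable ones of type $d$ have a moduli space $M := \Higgs^d(X,G)$, on
which $t \in \CC^*$ acts by $\theta \mapsto t\theta$. The \emph{Hitchin
map} is
\begin{equation*}
  h: M \longto B := \bigoplus_{i=1}^r \rmH^0(X,K_X^{e_i}), \qquad
  (E,\theta) \longmapsto \big(p_i(\theta)\big)_i .
\end{equation*}
It is equivariant for the $\CC^*$--action on $B$ with weights $e_i$. We
have $\dim B = n := (g-1)\dim G \geq 6$. For the following facts, see
\cite{Hi,Fa,Si1,BR,DP}.
\begin{itemize}
\item[(H1)] $M$ is an irreducible normal quasiprojective variety of
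  dimension $2n$. Its points are represented by polystable pairs, and
  these have reductive automorphism groups.
\item[(H2)] If $(E,\theta)$ is polystable and $\Aut(E,\theta)$ is the
  center of $G$, then $M$ is smooth at $(E,\theta)$. The tangent space
  there is $\HH^1(X,\mathcal{C}^\bullet)$, where $\mathcal{C}^\bullet$ is
  the complex $\ad(\theta): \ad(E) \to \ad(E) \otimes K_X$ in degrees $0$
  and $1$.
\item[(H3)] The map $h$ is proper and surjective, with connected fibers.
\item[(H4)] The smooth locus of $M$ carries a holomorphic symplectic form
  $\Omega$ with $t^*\Omega = t\,\Omega$. Wherever $h$ is a submersion,
  its fibers are Lagrangian.
\end{itemize}
The form $\Omega$ is usually constructed on the open set described in
(H2). It extends to the smooth locus by Hartogs' theorem, as the
complement of that open set has codimension at least two
\cite[Theorem II.6]{Fa}.

The decomposition of $\fg$ gives $\ad(E) = \bigoplus_j \ad(E)_j$ and
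$\theta = \sum_j \theta_j$. A parabolic subalgebra of $\fg$ is the sum of
its intersections with the $\fg_j$, so rescaling the $\theta_j$
separately preserves semistability. Thus $(\CC^*)^k$ acts on $M$. It also
acts linearly on $B$, and $h$ is equivariant.

\subsection{The Deligne--Hitchin moduli space} \label{subsec:DH}
Let $\Hod^d(X,G)$ be the moduli space of semistable $G$--bundles with
$\lambda$--connection on $X$ of type $d$, where $\lambda \in \CC$ varies.
Deligne's construction \cite{Si2} glues it to $\Hod^{-d}(\Xbar,G)$ by
means of the Riemann--Hilbert correspondence, and yields a holomorphic map
\begin{equation*}
  \pr: \MDH^d(X,G) \longto \CC\PP^1
  \qquad\text{with}\qquad \pr^{-1}(\CC) = \Hod^d(X,G).
\end{equation*}
We only need to know the fibers of $\pr$. Over $0$ and $\infty$ they are
$\Higgs^d(X,G)$ and $\Higgs^{-d}(\Xbar,G)$. Every other fiber is
biholomorphic to an affine variety, namely the component of type $d$ of
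$\mathrm{Hom}(\pi_1(X),G)/\!\!/G$.

\section{Critical values of the Hitchin map} \label{sec:critical}

Call a point of $M$ \emph{critical} if $M$ is singular there or $dh$ is
not surjective there. Let $\Delta \subseteq B$ be the image of the set of
critical points. It is invariant under $(\CC^*)^k$, and it is Zariski
closed because $h$ is proper.

The generators $q_1,\ldots,q_k$ single out a direct summand
\begin{equation*}
  V := \bigoplus_{j=1}^k \rmH^0(X,K_X^{c_j}) \,\subseteq\, B.
\end{equation*}
For $b \in B$, let $b_j \in \rmH^0(X,K_X^{c_j})$ be the component
corresponding to $q_j$, and put
\begin{equation*}
  C_j := \{ b \in B : b_j \text{ vanishes to order $\geq 2$ at some point
  of } X \}.
\end{equation*}

We begin with a lemma on Lie algebras. Much more precise results on the
differentials of the $p_i$ can be found in \cite{Ri}.

\begin{lemma} \label{lem:regular}
  In the situation of \textup{(K3)}, let $y \in \fg$ be nilpotent with
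  $(dp_r)_y \neq 0$. Then $y$ is regular.
\end{lemma}
\begin{proof}
  As $y \neq 0$, it lies in an $\mathfrak{sl}_2$--triple, with semisimple
  element $H$ such that $[H,y] = 2y$. Take an eigenvector $v$ of $\ad(H)$
  with $(dp_r)_y(v) \neq 0$, and let $m$ be its eigenvalue. Since $p_r$
  is invariant under $\exp(sH)$ and homogeneous of degree $c$,
  \begin{equation*}
    (dp_r)_y(v) \,=\, (dp_r)_{e^{2s}y}(e^{ms}v)
      \,=\, e^{(2c-2+m)s}\,(dp_r)_y(v)
  \end{equation*}
  for all $s \in \CC$. So $m = -2(c-1)$.

  Choose a Cartan subalgebra containing $H$, and simple roots $\alpha_i$
  with $\alpha_i(H) \in \{0,1,2\}$; see \cite[\S 3.5]{CM}. We have shown
  that some positive root takes the value $2(c-1)$ on $H$. By (K3) it
  must be the highest root, and $\alpha_i(H) = 2$ for every $\alpha_i$
  occurring in it, that is, for all $i$. Hence $\ad(H)$ has even
  eigenvalues and a kernel of dimension $r$. So $\fg$ is a sum of $r$
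  irreducible $\mathfrak{sl}_2$--modules, and $\dim\ker\ad(y) = r$.
\end{proof}

\begin{proposition} \label{prop:smooth}
  We have $\Delta \cap V \subseteq C_1 \cup \cdots \cup C_k$.
\end{proposition}
\begin{proof}
  Let $b \in V$ be such that each $b_j$ has only simple zeros, and let
  $(E,\theta) \in h^{-1}(b)$ be polystable. We must show that this point
  is not critical.

  All generators for $\fg_j$ other than $q_j$ vanish on $\theta_j$, and
  $q_j(\theta_j) = b_j$. If $b_j(x) \neq 0$, then $\theta_j(x)$ is
  regular in $\fg_j$ by (K3). If $b_j(x) = 0$, then $\theta_j(x)$ is
  nilpotent by (K1). This zero is simple, so differentiating
  $q_j(\theta_j) = b_j$ in a local trivialization gives $dq_j \neq 0$ at
  $\theta_j(x)$, and Lemma \ref{lem:regular} applies. Thus $\theta$ is
  regular at every point of $X$.

  An automorphism of $(E,\theta)$ acts on $\ad(E)_j$ with constant
  characteristic polynomial, as $X$ is compact. Evaluating at a zero of
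  $b_j$ and using (K2), we see that it acts unipotently. So the reductive
  group $\Aut(E,\theta)$ acts on each fiber of $\ad(E)$ by unipotent
  operators, and therefore trivially. Hence it is the center of $G$, and
  $M$ is smooth at $(E,\theta)$ by (H2).

  The differentials of the $p_i$ at $\theta$ form a bundle map
  $\ad(E) \otimes K_X \to \bigoplus_i K_X^{e_i}$. It kills the image of
  $\ad(\theta)$, and the induced map
  $\HH^1(X,\mathcal{C}^\bullet) \to B$ is $dh$. Since $\theta$ is
  everywhere regular, (K1) shows that this bundle map identifies
  $\coker\ad(\theta)$ with $\bigoplus_i K_X^{e_i}$. The exact sequence
  \begin{equation*}
    \HH^1(X,\mathcal{C}^\bullet) \longto \rmH^0(X,\coker\ad(\theta))
      \longto \rmH^2(X,\ker\ad(\theta)) = 0
  \end{equation*}
  now shows that $dh$ is surjective.
\end{proof}

The next proof uses the classical action variables of an integrable
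system.

\begin{proposition} \label{prop:divisor}
  The set $\Delta$ has an irreducible component of codimension one in $B$.
\end{proposition}
\begin{proof}
  We have $\Delta \neq B$ by Proposition \ref{prop:smooth} and Bertini's
  theorem. If the assertion fails, then $\Delta$ has codimension at least
  two, so $U := B \setminus \Delta$ is simply connected. Over $U$, the
  map $h$ is a proper submersion with projective fibers $M_b$, and the
  local system $\rmH_1(M_b,\ZZ)$ is then constant.

  Let $\xi$ be the vector field generating the $\CC^*$--action on
  $h^{-1}(U)$, and put $\eta := \Omega(\xi,\cdot)$. This holomorphic
  $1$--form satisfies $t^*\eta = t\eta$, and it is closed on each
  projective manifold $M_b$. For a global section $\gamma$ of the local
  system, the period
  \begin{equation*}
    u(b) := \int_{\gamma(b)} \eta
  \end{equation*}
  is a holomorphic function on $U$. It extends to $B$ by Hartogs'
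  theorem. Since $\CC^*$ is connected, $t_*\gamma(b) = \gamma(t \cdot b)$,
  and so $u(t \cdot b) = t\,u(b)$. But all coordinates on $B$ have weight
  at least two, so no monomial has weight one. Hence $u = 0$.

  Thus all periods of $\eta|_{M_b}$ vanish, which forces
  $\eta|_{M_b} = 0$. As $M_b$ is Lagrangian, $\xi$ is tangent to $M_b$
  for every $b \in U$. This is absurd, because $\CC^*$ acts nontrivially
  on $B$.
\end{proof}

\section{The tangent cone of the discriminant} \label{sec:cone}

For a nonzero polynomial $\delta$ on a vector space and a point $a$, let
$\ini_a\delta$ be the nonzero homogeneous part of lowest degree of
$z \mapsto \delta(a+z)$. If $\delta$ is a reduced equation of a
hypersurface through $0$, then the zero set of $\ini_0\delta$ is the
\emph{tangent cone} of that hypersurface at $0$.

Let $D \subset B$ be the union of the components of $\Delta$ of
codimension one; we call it the \emph{discriminant}. It is nonempty by
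Proposition \ref{prop:divisor}. It is invariant under $(\CC^*)^k$, and in
particular it contains $0$.

\begin{proposition} \label{prop:cone}
  Let $C$ be an irreducible component of the tangent cone of $D$ at $0$.
  Then the dual variety of $\PP(C) \subset \PP(B)$ is isomorphic to $X$.
\end{proposition}
\begin{proof}
  The line bundle $K_X^{c_j}$ has degree at least $4g-4 \geq 2g+1$, so it
  is very ample. Sending $x$ to the functional $b \mapsto b_j(x)$
  therefore embeds $X$ in $\PP(B^*)$. By definition, $\PP(C_j)$ is the
  dual variety of this curve. So $C_j$ is an irreducible proper closed
  subset of $B$, and $\PP(C_j)^\vee \cong X$ by the biduality theorem
  \cite[Chapter 1, Theorem 1.1]{GKZ}. It remains to see that $C$ is one
  of the $C_j$.

  Put $w := c_1 \cdots c_k$, and let $t \in \CC^*$ multiply each
  $\theta_j$ by $t^{w/c_j}$. The resulting action on $B$ has weight $w$
  on $V$. By (K3), it has smaller positive weights on the other summands.
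  A reduced equation $\delta$ of $D$ is homogeneous for these weights,
  say of weight $N > 0$. Every monomial of weight $N$ has degree at least
  $N/w$, with equality exactly when it involves only the coordinates of
  $V$. Moreover $\delta|_V \neq 0$ by Proposition \ref{prop:smooth}.
  Hence
  \begin{equation*}
    (\ini_0\delta)(b) \,=\, \delta|_V(b_1,\ldots,b_k).
  \end{equation*}
  Applying Proposition \ref{prop:smooth} again, we find that the tangent
  cone lies in $C_1 \cup \cdots \cup C_k$. So the irreducible
  hypersurface $C$ is contained in some $C_j$, and therefore equals it.
\end{proof}

The following lemma makes it unnecessary to locate the origin of $B$. It
is in the spirit of the theory of isosingular loci \cite{Ep}.

\begin{lemma} \label{lem:origin}
  Let $Y, Y' \subset \CC^n$ be nonempty algebraic hypersurfaces, each
  invariant under some linear $\CC^*$--action with positive weights.
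  Suppose that $f(Y') = Y$ for a biholomorphic map $f: \CC^n \to \CC^n$.
  Then a linear automorphism of $\CC^n$ maps the tangent cone of $Y'$ at
  $0$ onto the tangent cone of $Y$ at $0$.
\end{lemma}
\begin{proof}
  Let $\delta, \delta'$ be reduced equations of $Y, Y'$. Put
  $P := \ini_0\delta$ and $P' := \ini_0\delta'$, and let $m, m' \geq 1$
  be their degrees. The orbit $\GL_n \cdot P'$ contains all nonzero
  multiples of $P'$. Since $\delta \circ f$ is the product of $\delta'$
  and a nowhere vanishing function, this orbit contains $\ini_a\delta$
  for $a := f(0)$. As $Y$ is invariant, it follows that
  \begin{equation*}
    \ini_{t \cdot a}\delta \,\in\, \GL_n \cdot P'
    \qquad\text{for all } t \in \CC^*.
  \end{equation*}
  When $t \to 0$, the Taylor coefficients of $\delta$ at $t \cdot a$ tend
  to those at $0$. This gives $m \geq m'$, and so $m = m'$ by symmetry.
  The same limit now shows that $P$ lies in the closure of
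  $\GL_n \cdot P'$. By symmetry, the orbits of $P$ and $P'$ have the same
  Zariski closure. Each of them is open and dense in it, so they coincide.
\end{proof}

\section{Torelli theorems} \label{sec:torellis}

Let $(X',G',d')$ be a second triple satisfying the same hypotheses as
$(X,G,d)$. The genera and the groups are allowed to differ. Objects
attached to the second triple are marked with a prime.

\begin{theorem} \label{thm:higgs}
  Suppose that there is a biholomorphic map
  $F: \Higgs^{d'}(X',G') \to \Higgs^d(X,G)$. Then $X' \cong X$.
\end{theorem}
\begin{proof}
  The fibers of $h'$ are compact and connected, so $h \circ F$ is
  constant on them. Thus $h \circ F = f \circ h'$ for a map
  $f: B' \to B$. This map is continuous because $h'$ is proper and
  surjective. It is holomorphic outside $\Delta'$, where $h'$ has local
  sections, and hence everywhere by Riemann's extension theorem. The same
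  argument for $F^{-1}$ shows that $f$ is biholomorphic.

  It follows that $F$ maps the critical points of $h'$ onto those of $h$.
  So $f(\Delta') = \Delta$, and hence $f(D') = D$. By Lemma
  \ref{lem:origin}, some linear isomorphism $B' \to B$ identifies the
  tangent cones of $D'$ and $D$ at the origins. Let $C'$ and $C$ be
  corresponding irreducible components. Proposition \ref{prop:cone} gives
  \begin{equation*}
    X' \,\cong\, \PP(C')^\vee \,\cong\, \PP(C)^\vee \,\cong\, X. \qedhere
  \end{equation*}
\end{proof}

\begin{lemma} \label{lem:compact}
  The union of all compact irreducible analytic subsets of dimension at
  least two in $\MDH^d(X,G)$ is
  $\Higgs^d(X,G) \sqcup \Higgs^{-d}(\Xbar,G)$. The corresponding union in
  $\Hod^d(X,G)$ is $\Higgs^d(X,G)$.
\end{lemma}
\begin{proof}
  Suppose that such a subset $Z$ meets $\pr^{-1}(\lambda)$ for some
  $\lambda \in \CC^*$. The intersection is locally cut out in $Z$ by one
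  equation, so it has positive dimension. But it is a compact analytic
  subset of an affine variety, and hence finite. This contradiction shows
  that $Z$ lies over $\{0,\infty\}$. Conversely, the two Higgs moduli
  spaces are covered by the irreducible components of their Hitchin
  fibers. These are compact, and have dimension at least
  $2n - n \geq 2$.
\end{proof}

\begin{theorem} \label{thm:hodge}
  Suppose that there is a biholomorphic map
  $\Hod^{d'}(X',G') \to \Hod^d(X,G)$. Then $X' \cong X$.
\end{theorem}
\begin{proof}
  By Lemma \ref{lem:compact}, it restricts to a biholomorphic map between
  the Higgs moduli spaces. Apply Theorem \ref{thm:higgs}.
\end{proof}

\begin{theorem} \label{thm:MDH}
  Suppose that there is a biholomorphic map
  $\MDH^{d'}(X',G') \to \MDH^d(X,G)$. Then $X'$ is isomorphic to $X$ or
  to $\Xbar$.
\end{theorem}
\begin{proof}
  The map identifies the unions described in Lemma \ref{lem:compact}, and
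  hence their connected components. So it takes $\Higgs^{d'}(X',G')$
  biholomorphically onto $\Higgs^d(X,G)$ or onto $\Higgs^{-d}(\Xbar,G)$.
  Theorem \ref{thm:higgs} gives $X' \cong X$ in the first case, and
  $X' \cong \Xbar$ in the second.
\end{proof}

\end{document}
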